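\documentclass[twocolumn,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{A short proof of clustering without geometry in sparse networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large real networks have few links, and yet many triangles around a typical node. Catanzaro, van der Hofstad and Garlaschelli showed that a random graph with conditionally independent edges and infinite-mean weights has both features without any underlying geometry. Their main theorem identifies the limit of the annealed clustering function at degrees of order $\sqrt n$. Its proof uses a binomial local limit theorem and an asymptotic evaluation of the expected number of nodes of a given degree. We give a short, self-contained proof that needs neither. One change of variables shows that a node of given weight already has the limiting clustering at finite $n$, up to a cutoff. One comparison of two binomial probabilities then shows that the degree determines the weight. The argument also covers all degrees $2\le k\ll\sqrt n$ and extends to stable weights. The leaf and hub asymptotics and the limit of the average clustering coefficient follow in a few lines each.
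\end{abstract}

\maketitle

\paragraph*{Introduction: clustering from weights alone.}
In many real networks the link density is tiny, while two neighbours of a typical node are linked with sizeable probability. The Erd\H{o}s--R\'enyi graph cannot behave in this way, since there the two quantities coincide. One remedy is to make edges dependent, for instance by planting small subgraphs~\cite{newman,bjr}. Another keeps the edges independent given hidden node variables~\cite{caldarelli,bps}. The best known success of the second approach takes these variables to be coordinates in a metric space~\cite{hyperbolic}, and this has raised the question of whether clustering is evidence of geometry~\cite{krioukov}. If the variables are instead power-law weights with finite mean, clustering decays as the network grows~\cite{local,spectrum}.

Infinite-mean weights behave differently. Bogu\~n\'a and Pastor-Satorras~\cite{bps} found, in a continuous-degree approximation, that the threshold model of~\cite{caldarelli} can have clustering equal to $1$ at all degrees up to $\sqrt n$. For the Multi-Scale Model, local clustering was seen in simulations~\cite{garuccio}, and degrees, wedges and triangles were analysed in~\cite{avena}. Catanzaro, van der Hofstad and Garlaschelli~\cite{chg} then obtained the full limiting clustering function. Theirs is the only earlier proof of this result that we know of.

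In this Letter we prove their theorem by a shorter route. The clustering function is a ratio of two expectations. In~\cite{chg} these are treated with a local limit theorem, and the denominator is evaluated by a Gaussian integral before the common factors cancel. We read the ratio as one conditional expectation and evaluate neither term. The complete proof is Section~\ref{sec:main} of the Supplementary Information (SI), and it uses no result from~\cite{chg} or~\cite{avena}.

\paragraph*{The Multi-Scale Model (MSM).}
Fix $0<\alpha<1$. The nodes $1,\dots,n$ carry independent copies $W_1,\dots,W_n$ of a Pareto variable $W$, with density
\begin{equation}
\rho_\alpha(w)=\alpha w^{-1-\alpha},\qquad w\ge1. \label{eq:pareto}
\end{equation}
Given the weights, the pairs $\{i,j\}$ are linked independently, with probabilities
\begin{equation}
p_{ij}=g(\delta_nW_iW_j),\qquad g(x)=1-\e^{-x}, \label{eq:link}
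\end{equation}
where $\delta_n=n^{-1/\alpha}$. This is the Norros--Reittu rule~\cite{nr}, in the infinite-mean regime that arises from invariance under node aggregation~\cite{garuccio}. The expected link density is of order $(\log n)/n$~\cite{avena}. Throughout, we write $\kappa=\Gamma(1-\alpha)$.

\paragraph*{The Local Clustering Coefficient.}
Let $D_v$ be the degree of node $v$, and $\Delta_v$ the number of triangles containing it. When $D_v\ge2$, the fraction of pairs of neighbours of $v$ that are linked is
\begin{equation}
C_v=\Delta_v\Big/\binom{D_v}{2}.
\end{equation}

\paragraph*{Clustering Function.}
Let $N_k$ count the nodes of degree $k$. For $2\le k\le n-1$, the \emph{annealed clustering function} is
\begin{equation}
\bar C_n(k)=\frac{\EX\big[\sum_{v\colon D_v=k}C_v\big]}{\EX[N_k]}=\EX[C_1\mid D_1=k], \label{eq:annealed}
\end{equation}
where the second equality holds because the nodes are exchangeable. The main theorem of~\cite{chg} says that, when $k/\sqrt n\to a\in(0,\infty)$, this converges to
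\begin{equation}
\bar C(a)=\frac{\alpha^2}{a^2}\int_0^\infty\!\!\!\int_0^\infty\frac{g(a^{1/\alpha}\tau_\alpha x)\,g(a^{1/\alpha}\tau_\alpha y)\,g(xy)}{(xy)^{1+\alpha}}\,\dd x\,\dd y, \label{eq:limit}
\end{equation}
with $\tau_\alpha=\kappa^{-1/\alpha}$.

Our proof starts by writing this integral as an expectation. Let $Y$ and $Z$ be independent, each with density
\begin{equation}
f(y)=\frac{\alpha}{\kappa}\,\frac{g(y)}{y^{1+\alpha}},\qquad y>0. \label{eq:f}
\end{equation}
This is the Bertoin--Fujita--Roynette--Yor law~\cite{bfry,dj}, which has been used elsewhere as a weight distribution for random graphs~\cite{lee}. Then
\begin{equation}
\bar C(a)=\EX\big[g\big((\kappa/a)^{2/\alpha}YZ\big)\big]. \label{eq:prob}
\end{equation}

Two facts about the \emph{reduced weight} $U=\kappa W_1^\alpha/\sqrt n$ give the theorem. First, the weights of the neighbours of node $1$, multiplied by $s=\delta_nW_1$, are exactly distributed as independent copies of $Y$ conditioned to exceed $s$. Given $U$, the expected clustering of node $1$ is therefore~\eqref{eq:prob} at $a=U$, apart from this cutoff, whatever the degree $k\ge2$. Second, if $D_1\approx a\sqrt n$ then $U\approx a$. Indeed, moving $U$ away from $a$ lowers the likelihood of the observed degree by a factor $\e^{-c\sqrt n}$, whereas any fixed interval of values of $U$ has prior probability of order $n^{-1/2}$. The gap between these two orders is so large that no sharp estimate is needed.

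The general ideas here are known. Averaging the clustering at fixed weight over the law of the weight given the degree is the formalism of~\cite[Eqs.~(30)--(31)]{bps}. Concentration of the weight given the degree is the heuristic stated in~\cite{chg}, and it is proved for spatial models with Chernoff bounds in~\cite[Proposition~2.3]{hhm}. Playing an exponential likelihood ratio against the prior mass is the classical route to Bayesian consistency~\cite{schwartz}. What we add is the exact finite-$n$ form of~\eqref{eq:prob}, and the observation that the crudest form of the Bayesian argument then suffices.

\paragraph*{Hub and Leaf Behaviour.}
It is immediate from~\eqref{eq:prob} that $\bar C(a)\le1$ and that $\bar C(a)\to1$ as $a\to0$. We therefore set $\bar C(0)=1$. Our proof includes the case $a=0$, so the plateau holds for the graph itself along every sequence $2\le k=o(\sqrt n)$. For hubs, we recover in SI the expansion of~\cite{chg},
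\begin{equation}
\bar C(a)=2\kappa\,\frac{\log a}{a^2}+O(a^{-2}),\qquad a\to\infty, \label{eq:hub}
\end{equation}
by writing $\bar C$ as a scale mixture of the clustering function of the threshold model in~\cite[Eq.~(47)]{bps}.

\paragraph*{Average Clustering Coefficient.}
Let $r_{0/1}$ be the fraction of nodes of degree $0$ or $1$. Write $C_{\rm ex}$ for the average of $C_v$ when these nodes are excluded, and $C_{\rm in}$ for the average when they are included with $C_v=0$. As found in~\cite{chg},
\begin{equation}
C_{\rm ex}\to1,\qquad C_{\rm in}-(1-r_{0/1})\to0, \label{eq:avg}
\end{equation}
and we prove both limits in probability. There is no need to split the degrees into leaves and hubs, because a typical node has $U\to0$.

\paragraph*{Lack of Self-Averaging.}
The variance of $C_{\rm in}$ does not vanish, another finding of~\cite{chg}. Our argument is that isolated nodes keep the mean of $C_{\rm in}$ away from $1$, while with probability bounded below two very heavy nodes bring $C_{\rm in}$ close to $1$. We do not rederive the limiting law of $r_{0/1}$ discussed in~\cite{chg}. For a closely related model, the random limit of the giant component is identified in~\cite{andreis}.

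\paragraph*{Concluding Remarks.}
The limit~\eqref{eq:limit} is the probability that two neighbours of a node of reduced weight $a$ are linked, and conditioning on the degree serves only to fix that weight. The proof depends on the weights only through their tail, so it also applies to the stable weights of the original MSM (see SI). Like the theorem of~\cite{chg}, it concerns the annealed function~\eqref{eq:annealed}, and makes no claim about the degree-$k$ average in a single realization.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{section}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S.\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\roman{subsection}}

\begin{center}
\textbf{SUPPLEMENTARY INFORMATION}
\end{center}

\section{Annealed Clustering Function}
\label{sec:main}

\begin{theorem}[\cite{chg}, Theorem 1, with the endpoint $a=0$ added]
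\label{thm:main}
Consider the graph~\eqref{eq:pareto}--\eqref{eq:link} with $0<\alpha<1$. Let $k=k_n\ge2$ be integers with $k/\sqrt n\to a\in[0,\infty)$. Then $\bar C_n(k)\to\bar C(a)$, where $\bar C(a)$ is the integral~\eqref{eq:limit} for $a>0$, and $\bar C(0)=1$.
\end{theorem}

\begin{proof}
Integration by parts gives $\int_0^\infty g(y)\alpha y^{-1-\alpha}\dd y=\int_0^\infty\e^{-y}y^{-\alpha}\dd y=\kappa$, so the function $f$ in~\eqref{eq:f} is a probability density. Let $F$ be its distribution function. Taking $a^{1/\alpha}\tau_\alpha x$ and $a^{1/\alpha}\tau_\alpha y$ as new variables turns~\eqref{eq:limit} into~\eqref{eq:prob}. By bounded convergence in~\eqref{eq:prob}, the function $\bar C\colon[0,\infty)\to[0,1]$ is continuous, including at $0$. Put
\begin{equation}
U=\frac{\kappa W_1^\alpha}{\sqrt n},\qquad s_n(u)=\Big(\frac{u}{\kappa\sqrt n}\Big)^{1/\alpha},\qquad\text{so that}\qquad \delta_nW_1=s_n(U).
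\end{equation}

\subsection{Clustering given the weight}

Condition on $U=u$ and write $s=s_n(u)$. The pairs $(W_j,\ind_{\{j\text{ is linked to }1\}})$, $2\le j\le n$, are then independent and identically distributed. Hence $D_1\sim\operatorname{Bin}(n-1,q_n(u))$, where the substitution $y=sw$ gives
\begin{equation}
q_n(u)=\int_1^\infty g(sw)\rho_\alpha(w)\,\dd w=\kappa s^\alpha\int_s^\infty f(y)\,\dd y=\frac{u}{\sqrt n}\,\big(1-F(s)\big). \label{eq:q}
\end{equation}
The first expression shows that $q_n$ is increasing. The last shows that $\sqrt n\,q_n(u)\to u$ for each fixed $u>0$.

Condition also on the set of neighbours of node $1$. Their weights are then independent with density $g(sw)\rho_\alpha(w)/q_n(u)$. By the same substitution, these weights multiplied by $s$ are independent copies of $Y$ conditioned on $Y>s$. Two neighbours with weights $y/s$ and $z/s$ are linked with probability $g(\delta_nyz/s^2)$, and $\delta_n/s^2=(\kappa/u)^{2/\alpha}$. Averaging over the pairs of neighbours, we get for every $2\le k\le n-1$ that
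\begin{equation}
\EX[C_1\mid U=u,\,D_1=k]=c_n(u):=\EX\big[g\big((\kappa/u)^{2/\alpha}YZ\big)\,\big|\,Y>s,\ Z>s\big]. \label{eq:exact}
\end{equation}
Conditioning on an event changes the mean of a $[0,1]$-valued variable by at most the probability of the complementary event. Comparing with~\eqref{eq:prob}, we obtain
\begin{equation}
|c_n(u)-\bar C(u)|\le2F(s_n(u)). \label{eq:cut}
\end{equation}

\subsection{The weight given the degree}

We claim that $U\to a$ in probability under $\prob(\,\cdot\mid D_1=k)$. The likelihood of degree $k$ at reduced weight $u$ is
\begin{equation}
L_n(u)=\binom{n-1}{k}q_n(u)^k\big(1-q_n(u)\big)^{n-1-k}.
\end{equation}
It increases in $u$ while $q_n(u)\le k/(n-1)$, and decreases afterwards.

Fix $a<u_1<u_2<u_3$. For large $n$ we have $q_n(u_1)>k/(n-1)$, so $L_n$ decreases on $[u_1,\infty)$. Bayes' rule then gives
\begin{equation}
\prob(U\ge u_3\mid D_1=k)=\frac{\EX[L_n(U)\ind_{\{U\ge u_3\}}]}{\EX[L_n(U)]}\le\frac{L_n(u_3)}{L_n(u_2)}\cdot\frac{1}{\prob(u_1\le U\le u_2)}. \label{eq:bayes}
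\end{equation}
The last factor is $O(\sqrt n)$, because $\prob(U>u)=\kappa/(u\sqrt n)$ for fixed $u$ and large $n$. For the other factor, $\sqrt n\,q_n(u)\to u$ gives
\begin{equation}
\frac1{\sqrt n}\log\frac{L_n(u_3)}{L_n(u_2)}
=\frac{k}{\sqrt n}\log\frac{q_n(u_3)}{q_n(u_2)}+\frac{n-1-k}{\sqrt n}\log\frac{1-q_n(u_3)}{1-q_n(u_2)}
\longrightarrow\int_{u_2}^{u_3}\Big(\frac at-1\Big)\dd t<0. \label{eq:rate}
\end{equation}
So~\eqref{eq:bayes} tends to $0$. If $a>0$, take next $0<u_3<u_2<u_1<a$. Now $L_n$ increases on $(0,u_1]$ for large $n$, so~\eqref{eq:bayes} holds with the events $\{U\le u_3\}$ and $\{u_2\le U\le u_1\}$. The limit in~\eqref{eq:rate} is again negative. Since $u_3$ can be taken arbitrarily close to $a$ on either side, the claim follows.

\subsection{Passage to the limit}

By~\eqref{eq:annealed} and~\eqref{eq:exact}, $\bar C_n(k)=\EX[c_n(U)\mid D_1=k]$. Hence, by~\eqref{eq:cut},
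\begin{equation}
|\bar C_n(k)-\bar C(a)|\le\EX\Big[\,|\bar C(U)-\bar C(a)|+2F(s_n(U))\,\Big|\,D_1=k\Big]. \label{eq:end}
\end{equation}
Under this conditioning, $U\to a$ and therefore $s_n(U)\to0$ in probability. The integrand is thus bounded and tends to $0$ in probability, so the right-hand side tends to $0$.
\end{proof}

This completes the proof of the main theorem. The remaining sections derive the other statements of the Letter.

\section{Asymptotics of the Clustering Function}

The bound $\bar C\le1$ and the limit $\bar C(a)\to1$ as $a\to0$, which are Lemmas~1 and~2 of~\cite{chg}, were obtained at the start of the proof above. The next statement is their Lemma~3.

\begin{lemma}[Hub asymptotics]
As $a\to\infty$, $\bar C(a)=2\kappa a^{-2}\log a+O(a^{-2})$.
\end{lemma}

\begin{proof}
Let $G,G'$ have the gamma density $t^{-\alpha}\e^{-t}/\kappa$, let $W,W'$ have density~\eqref{eq:pareto}, and let $\xi$ be standard exponential, all independent. We use the known fact~\cite{bfry,dj} that $GW$ has the law of $Y$. Indeed, its density at $y$ is
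\begin{equation}
\int_0^y\frac{t^{-\alpha}\e^{-t}}{\kappa}\,\alpha\Big(\frac yt\Big)^{-1-\alpha}\frac{\dd t}{t}=f(y).
\end{equation}
Put $b=(a/\kappa)^2$ and $R=(\xi/(GG'))^\alpha$. Since $g(x)=\prob(\xi\le x)$, formula~\eqref{eq:prob} reads $\bar C(a)=\prob((WW')^\alpha\ge bR)$. The variable $\alpha\log(WW')$ is a sum of two independent standard exponentials, so
\begin{equation}
\bar C(a)=\EX[\psi(bR)],\qquad\psi(t)=\begin{cases}1,&t<1,\\(1+\log t)/t,&t\ge1.\end{cases}
\end{equation}
For $b\ge1$ we have
\begin{equation}
\Big|b\,\psi(bR)-\frac{\log b}{R}\Big|\le\frac{1+|\log R|}{R}. \label{eq:psi}
\end{equation}
To see this, note that if $bR\ge1$ the difference equals $(1+\log R)/R$, while if $bR<1$ then $b<1/R$ and $0\le\log b<|\log R|$. The moment $\EX[R^{-t}]=\Gamma(1-\alpha t)\Gamma(1-\alpha+\alpha t)^2/\kappa^2$ is finite for $t$ near $1$, so the right-hand side of~\eqref{eq:psi} is integrable. At $t=1$ this moment equals $1/\kappa$. Taking expectations gives $b\,\bar C(a)=\kappa^{-1}\log b+O(1)$, which is the assertion.
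\end{proof}

\section{Average Clustering Coefficient}

\begin{theorem}
In the graph~\eqref{eq:pareto}--\eqref{eq:link}, as $n\to\infty$:
(i) $\EX|C_{\rm in}-(1-r_{0/1})|\to0$;
(ii) $C_{\rm ex}\to1$ in probability;
(iii) $\liminf\operatorname{Var}(C_{\rm in})>0$.
\end{theorem}

The convergence in (i) and (ii) is of bounded variables, so it persists after taking expectations given the weights, which is the form used in~\cite{chg}.

\begin{proof}
Let $T=n^{-1}\sum_{v\colon D_v\ge2}(1-C_v)\ge0$. Then $C_{\rm in}=1-r_{0/1}-T$, and $C_{\rm ex}=1-T/(1-r_{0/1})$ whenever $r_{0/1}<1$.

(i) Without conditioning, $U\to0$ and $s_n(U)\to0$ in probability. By~\eqref{eq:exact} and~\eqref{eq:cut},
\begin{equation}
\EX[T]=\EX\big[(1-c_n(U))\ind_{\{D_1\ge2\}}\big]\le\EX\big[1-\bar C(U)+2F(s_n(U))\big]\to0.
\end{equation}

(ii) Fix $\eta>0$. For large $n$, the number of weights above $\eta n^{1/\alpha}$ is $\operatorname{Bin}(n,\eta^{-\alpha}/n)$. It is therefore at least $2$ with probability tending to $\pi(\eta)=\prob(\operatorname{Poisson}(\eta^{-\alpha})\ge2)>0$. Given such weights, select two of these heavy nodes. Each of the other $n-2$ nodes has weight at least $1$, so it is linked to both with probability at least $g(\eta)^2$, independently of the rest. By Chebyshev's inequality, for every $\varepsilon>0$,
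\begin{equation}
\liminf_{n\to\infty}\prob\big(1-r_{0/1}\ge g(\eta)^2-\varepsilon\big)\ge\pi(\eta). \label{eq:twohubs}
\end{equation}
Take $\varepsilon=g(\eta)^2/2$. Since $\pi(\eta)\to1$ as $\eta\to0$, the variable $1/(1-r_{0/1})$ is bounded in probability. Thus (ii) follows from $\EX[T]\to0$.

(iii) By~\eqref{eq:q}, $nq_n(U)=\kappa W_1^\alpha(1-F(\delta_nW_1))\to\kappa W_1^\alpha$. So $\prob(D_1=0)=\EX[(1-q_n(U))^{n-1}]$ tends to $\theta=\EX[\e^{-\kappa W^\alpha}]>0$, as also shown in~\cite{avena}, and $\limsup\EX[C_{\rm in}]\le1-\theta$. Choose $\eta$ so large that $g(\eta)^2>1-\theta/4$. Then~\eqref{eq:twohubs} and (i) give $\liminf\prob(C_{\rm in}\ge1-\theta/2)\ge\pi(\eta)$. Hence $\liminf\operatorname{Var}(C_{\rm in})\ge\pi(\eta)\theta^2/4$.
\end{proof}

\section{Extension to Stable Weights}

A one-sided $\alpha$-stable law with suitably chosen scale satisfies $\prob(W>w)\sim w^{-\alpha}$ as $w\to\infty$~\cite[Theorem~1.2]{nolan}. The extension to such laws is outlined in~\cite{chg}. The following statement contains it for the clustering function.

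\begin{theorem}
Theorem~\ref{thm:main} holds, with the same limit, for any law of $W$ on $(0,\infty)$ with $\prob(W>w)\sim w^{-\alpha}$.
\end{theorem}

\begin{proof}
The Pareto law entered Section~\ref{sec:main} in three places: the tail of $U$, the limit $\sqrt n\,q_n(u)\to u$, and the bound~\eqref{eq:cut}. For the first, we still have $\sqrt n\,\prob(U>u)\to\kappa/u$, which is all that~\eqref{eq:bayes} needs.

For the other two, write $g(x)=\int_0^x\e^{-t}\dd t$. Since $\sup_w w^\alpha\prob(W>w)<\infty$, dominated convergence gives, for each $y\ge0$ and as $s\to0$,
\begin{equation}
s^{-\alpha}\,\EX\big[g(sW)\ind_{\{sW>y\}}\big]=\int_0^\infty\e^{-t}s^{-\alpha}\,\prob\Big(W>\frac{\max(t,y)}{s}\Big)\dd t\longrightarrow\int_0^\infty\frac{\e^{-t}\,\dd t}{\max(t,y)^{\alpha}}=\kappa\,\prob(Y>y). \label{eq:stable}
\end{equation}
The last equality is Fubini's theorem applied to~\eqref{eq:f}. The case $y=0$ shows that the increasing function $q_n(u)=\EX[g(s_n(u)W)]$ satisfies $\sqrt n\,q_n(u)\to u$.

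Let $Y_s$ be $s$ times the weight of a neighbour of node $1$, given $\delta_nW_1=s$. Then $\prob(Y_s>y)=\EX[g(sW)\ind_{\{sW>y\}}]/\EX[g(sW)]$, which tends to $\prob(Y>y)$ by~\eqref{eq:stable}. As $F$ is continuous, the convergence is uniform in $y$:
\begin{equation}
\epsilon(s):=\sup_{y\ge0}|\prob(Y_s>y)-\prob(Y>y)|\to0\qquad(s\to0).
\end{equation}
For every $\lambda>0$, the mean $\EX[g(\lambda Y_s)]=\int_0^\infty\e^{-t}\prob(Y_s>t/\lambda)\,\dd t$ is within $\epsilon(s)$ of $\EX[g(\lambda Y)]$. Identity~\eqref{eq:exact} now holds with $c_n(u)=\EX[g((\kappa/u)^{2/\alpha}Y_sZ_s)]$, where $s=s_n(u)$ and $Z_s$ is an independent copy of $Y_s$. Replacing $Y_s$ by $Y$ and then $Z_s$ by $Z$ gives~\eqref{eq:cut} with $\epsilon$ in place of $F$. The rest of the proof is unchanged.
\end{proof}

\end{document}
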